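\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\vt}{\vartheta}
\newcommand{\eK}{{\rm K}}
\newcommand{\tK}{\tilde K}
\newcommand{\tE}{\tilde E}
\newcommand{\tP}{\tilde\Pi}
\newcommand{\I}{\mathbb I}

\begin{document}

\title{Fredholm and finite determinants for the $\lambda$ generalised Ising correlations at every lattice site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte and Forrester identified the $\lambda$ generalised form factor expansion of the low temperature diagonal Ising correlation with a discrete Fredholm determinant. We extend this identity to every site $(M,N)$ of the anisotropic square lattice and to both phases. We then evaluate the expansion, for all $\lambda$, as an explicit product times a determinant of size $\max(M,N)$ with theta function entries. It follows that every form factor is a polynomial in three complete elliptic integrals, and the leading critical behaviour is obtained at every site. We also show that the two known families of diagonal form factor integrals agree term by term, and we prove, for all $\lambda$, off-diagonal Painlev\'e VI equations which Boukraa, Maillard and McCoy found from series.
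\end{abstract}

\maketitle

\section{Form Factor expansions of the Two-Point Correlations}\label{FFE}

The zero field Ising model on the square lattice gives a configuration of spins $\sigma_{i,j}=\pm1$ the weight
\[
\exp\Big(K_1\sum\sigma_{i,j}\sigma_{i+1,j}+K_2\sum\sigma_{i,j}\sigma_{i,j+1}\Big),\qquad K_1,K_2>0 .
\]
The infinite system is ordered when $\sinh2K_1\sinh2K_2>1$ and disordered when this product is less than one. Both phases are described by
\[
k=(\sinh2K_1\sinh2K_2)^{\mp1}\in(0,1),\qquad t=k^2,\qquad \nu=\frac{\sinh 2K_2}{\sinh 2K_1},
\]
the upper sign belonging to low temperature. In studying $\langle\sigma_{0,0}\sigma_{M,N}\rangle$ one may reflect and exchange the axes, so we assume $0\le M\le N$ and put $L=N-M$.

The expansion of Wu, McCoy, Tracy and Barouch \cite{WMTB} gives the correlation below and above the critical temperature as the value at $\lambda=1$ of
\begin{equation}\label{Cdef}
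C_-(M,N;\lambda)=(1-t)^{1/4}\sum_{n\ \rm even}\lambda^nf^{(n)}_{M,N},\qquad
C_+(M,N;\lambda)=(1-t)^{1/4}\sum_{n\ \rm odd}\lambda^nf^{(n)}_{M,N},
\end{equation}
respectively. Here $f^{(0)}_{M,N}=1$. Writing $\delta\in\{0,1\}$ for the parity of $n$, the other form factors are \cite{PT,Ya84,Ni,ONGP}
\begin{equation}\label{ff}
f^{(n)}_{M,N}=\frac{k^{-\delta/2}\nu^{-n^2/2}}{n!}\int_{[-\pi,\pi]^n}\prod_{j=1}^n\frac{d\phi_j}{2\pi}\,
\frac{e^{-N\gamma_j+iM\phi_j}}{\sinh\gamma_j}\prod_{i<j}\frac{\sin^2\frac12(\phi_i-\phi_j)}{\sinh^2\frac12(\gamma_i+\gamma_j)},
\end{equation}
where $\gamma_j=\gamma(\phi_j)>0$ is fixed by
\begin{equation}\label{curve}
\nu\cosh\gamma+\cos\phi=\sqrt{(1+k\nu)(1+\nu/k)} .
\end{equation}
We take \eqref{Cdef}--\eqref{curve} as the definition of the $\lambda$ generalised correlations.

Most of what has been proved for $\lambda\ne1$ concerns $M=N$. There Lyberg and McCoy \cite{LM} (see also \cite{Hol}) obtained an expansion in simpler integrals. For those integrals Witte and Forrester \cite[Proposition 3.1]{WF} proved
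\begin{equation}\label{WF}
C_-(N,N;\lambda)=(1-t)^{1/4}\det(\I-\lambda^2\mathbb K_{N,N+1,\dots}),
\end{equation}
with $\mathbb K$ the discrete kernel of the Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO}. They pointed out that their formulae do not reach the integrals \eqref{ff} away from the diagonal. Tracy and Widom \cite{TW} later gave a short operator derivation of the diagonal expansion. Even the termwise agreement of the integrals of \cite{LM} with \eqref{ff} is recorded as unproved in \cite{Mc11,DIK,Mc19}.

Much more has been observed by computation. Theta function expressions for the first few $C_\pm(N,N;\lambda)$ appear in \cite{Hol,MG}. Mangazeev and Guttmann \cite{MG} also conjecture closed forms for the isotropic $C_\pm(0,1;\lambda)$, and ask for a determinant representation of $C_\pm(N,N;\lambda)$. Boukraa et al.\ \cite{Hol} found that form factors reduce to polynomials in complete elliptic integrals, which was proved for $M=N$ and $n\le3$ in \cite{AMM}. For $\nu=-k$, Boukraa, Maillard and McCoy \cite{BMM} fitted Painlev\'e VI equations to the series of off-diagonal correlations.

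Our main result, Proposition \ref{Main}, sums \eqref{Cdef} to an $N\times N$ determinant for all $M,N,k,\nu$ and $\lambda$. The reason such a formula exists is that the expansion at $(M,N)$ is a Fredholm minor of order $N$ of a convolution operator which does not depend on the site. In Section \ref{EFD} we introduce this operator. In Section \ref{DFD} we extend \eqref{WF} to all sites and both phases, and reconcile the two families of diagonal integrals. Section \ref{FIN} contains the main result and Section \ref{PVI} the Painlev\'e equations. In Section \ref{EV} we deduce the polynomial structure of the form factors and the critical behaviour.

The tools have a long history in this model. The elliptic parametrisation of the form factors goes back to Palmer and Tracy \cite{PT} and Yamada \cite{Ya84}, and Frobenius determinants are used in \cite{RM,IL}. At $\lambda=1$ finite formulae of a kind similar to ours are known, namely Yamada's generalised Wronskians \cite{Ya86}, the critical determinants of Au-Yang and Perk \cite{AP} and the Pfaffians of Reyes Mart\'{\i}nez \cite{RM}. To our knowledge they have not been extended to general $\lambda$, which is what gives access to the individual form factors.

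\section{Fredholm Determinant with Elliptic Kernel}\label{EFD}

\subsection{Uniformisation}
We use the theta and Jacobi functions of \cite{WW}, with modulus $k$, and set
\[
\tK=\frac2\pi\eK,\qquad \tE=\frac2\pi{\rm E},\qquad \epsilon=\frac{\pi\eK'}{2\eK},\qquad \omega=i\epsilon,\qquad q=e^{-2\epsilon}.
\]
The capitals $U,V,B$ stand for $\tK u,\tK v,\tK b$. Recall that $\vt_1'(0)/\vt_4(0)=\sqrt k\,\tK$ and
\begin{equation}\label{shift}
\vt_1(u+\omega)=iq^{-1/4}e^{-iu}\vt_4(u),\qquad \vt_4(u+\omega)=iq^{-1/4}e^{-iu}\vt_1(u).
\end{equation}
The odd function
\[
s(u)=\vt_1(u)/\vt_4(u)=\sqrt k\,\sn U
\]
is holomorphic for $|\operatorname{Im}u|<\epsilon$ and satisfies $s(u+\pi)=-s(u)$, $s(u+\omega)=1/s(u)$. Hence $|s|=1$ on the lines $\operatorname{Im}u=\pm\epsilon/2$ and $|s|<1$ between them. The anisotropy determines a unique point
\[
b=i\eta,\qquad 0<\eta<\epsilon,\qquad s(b)=i\sqrt\nu .
\]
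For a continuous function $W$ of period $\pi$ define
\[
\Phi_n[W]=\frac1{n!}\Big(\frac{\sqrt k\,\tK}{\pi}\Big)^n\int_{[-\pi/2,\pi/2]^n}\prod_{j}W(u_j)\,du_j\prod_{i<j}s(u_i-u_j)^2 .
\]
Let $\tau_-[W]$ and $\tau_+[W]$ be the sums of $\lambda^n\Phi_n[W]$ over even and odd $n$.

\begin{proposition}[cf.\ \cite{PT,Ya84,IL}]\label{Unif}
We have $f^{(n)}_{M,N}=k^{-\delta/2}\Phi_n[W_{M,N}]$, where
\[
W_{M,N}(u)=s(u)^{N+M}s(u-b)^{N-M}.
\]
\end{proposition}
\begin{proof}
Put $X=s(u+b/2)$ and $Y=s(u-b/2)$. For real $u$ these are complex conjugates of modulus in $(0,1)$, so $e^{-\gamma}=XY$ and $e^{i\phi}=X/Y$ define $\gamma>0$ and a real $\phi$. Two forms of the addition theorem are
\[
X^2+Y^2-2XY\cn B\dn B=s(b)^2(1+X^2Y^2),\qquad XY'-YX'=\sqrt k\,\tK s(b)(1-X^2Y^2).
\]
The first is \eqref{curve}, and the second gives $d\phi/du=-2\sqrt{k\nu}\,\tK\sinh\gamma<0$. The elliptic function $X/Y$ has order two and is inverted by $u\mapsto u+\omega$, so it takes the value $1$ at most once in a real period. Thus $\phi$ goes round the circle exactly once.

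For two points $u_1,u_2$ we have
\begin{equation}\label{four}
X_2Y_1-X_1Y_2=s(b)\,s(u_1-u_2)(1-X_1Y_1X_2Y_2).
\end{equation}
Indeed, as functions of $u_1$ both sides have period $2\omega$ and antiperiod $\pi$. The last factor cancels the pole at $u_2+\omega$. At $u_1=\omega-b/2$ the coefficient of $X_1$ is $-Y_2$ on both sides, and at $u_1=\omega+b/2$ the coefficient of $Y_1$ is $X_2$ on both sides. The difference is therefore constant, and hence zero.

By \eqref{four} each pair factor in \eqref{ff} equals $-s(b)^2s(u_i-u_j)^2=\nu s(u_i-u_j)^2$. The powers of $\nu$ cancel, leaving $k^{-\delta/2}\Phi_n[X^{N+M}Y^{N-M}]$. Finally $\Phi_n[W(\cdot+c)]$ is constant for real $c$, and is analytic in $c$ until a pole meets the real axis. We may therefore take $c=-b/2$.
\end{proof}

This formula continues $f^{(n)}_{M,N}$ analytically to $|\operatorname{Im}b|<\epsilon$, with $\nu=-s(b)^2$. The point $\nu=-k$ of \cite{BMM} is $b=\pi/2$.

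\subsection{The convolution kernel}
With $S=\sum_i(u_i-v_i)$, the identity of Frobenius \cite{Fr} reads
\[
\det\Big[\frac{\vt_1(u_i-v_j+\zeta)}{\vt_1(\zeta)\vt_1(u_i-v_j)}\Big]_{i,j=1}^n
=\frac{\vt_1(\zeta+S)}{\vt_1(\zeta)}\,\frac{\prod_{i<j}\vt_1(u_i-u_j)\vt_1(v_j-v_i)}{\prod_{i,j}\vt_1(u_i-v_j)} .
\]
Replace $u_i$ by $u_i+\omega$ and put $\zeta=\xi-\omega$, where $\vt_4(\xi)\ne0$. By \eqref{shift} both sides acquire the factor $q^{n/2}e^{i(S-n\xi)}$, and the right side also acquires $(-1)^{n(n-1)/2}$. In terms of
\[
G_\xi(u)=\frac{\vt_1'(0)\,\vt_1(u+\xi)}{\vt_4(\xi)\,\vt_4(u)}
\]
the result is
\begin{equation}\label{Frob}
\det[G_\xi(u_i-v_j)]_{i,j=1}^n=\vt_1'(0)^n\,\frac{\vt_{[n]}(\xi+S)}{\vt_4(\xi)}\,
\frac{\prod_{i<j}\vt_1(u_i-u_j)\vt_1(v_i-v_j)}{\prod_{i,j}\vt_4(u_i-v_j)},
\end{equation}
where $[n]=4$ for even $n$ and $[n]=1$ for odd $n$.

Let $\mathbb G_\xi$ be the operator with the analytic kernel $G_\xi(u-v)$ on $L^2([-\pi/2,\pi/2],du/\pi)$. Using \eqref{Frob} with $v_i=u_i$ in the Fredholm series gives
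\begin{equation}\label{cont}
\det(\I+\lambda\mathbb G_\xi W)=\tau_-[W]+s(\xi)\,\tau_+[W].
\end{equation}
In particular the series \eqref{Cdef} are entire in $\lambda$.

\section{Block Hankel extension of the Borodin--Okounkov Kernel}\label{DFD}

Define column vectors of functions of $U$ by
\[
\mathbf f_-=\binom{\sn}{-\cn\dn},\qquad \mathbf g_-=\binom{\cn\dn}{\sn},\qquad \mathbf f_+=\mathbf g_+=\binom{\cn}{\sn\dn}.
\]
Let $\mathbb H^\pm=[H^\pm_{i+j}]_{i,j\ge0}$ be the Hankel matrices with $2\times2$ blocks
\[
H^\pm_j=\frac k\pi\int_{-\eK}^{\eK}W_{M,N}(u)\,s(u)^{2j}\,\mathbf g_\pm(U)\mathbf f_\pm(U)^T\,dU .
\]

\begin{proposition}\label{Hankel}
For all $0\le M\le N$ and all $\lambda$,
\[
C_-=(1-t)^{1/4}\det(\I+\lambda\mathbb H^-),\qquad C_-+kC_+=(1-t)^{1/4}\det(\I+\lambda\mathbb H^+).
\]
For $M=N$ the first determinant is the one in \eqref{WF}.
\end{proposition}
\begin{proof}
We have $G_0(u)=k\tK\sn U$, $G_{\pi/2}(u)=k\tK\cn U$ and $s(\pi/2)=\sqrt k$. By the addition theorems, $\sn(U-V)$ and $\cn(U-V)$ equal
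\[
\frac{\mathbf f_\mp(U)^T\mathbf g_\mp(V)}{1-s(u)^2s(v)^2}=\sum_{j\ge0}s(u)^{2j}\,\mathbf f_\mp(U)^T\mathbf g_\mp(V)\,s(v)^{2j}
\]
respectively. Since $s^2\le k<1$ on the real line, this factors the operator in \eqref{cont} into two Hilbert--Schmidt operators through $\ell^2\otimes\mathbb C^2$. Reversing the factors gives $\mathbb H^\mp$ and preserves the determinant.

The kernel in \eqref{WF} is $K(l,m)=\sum_{j\ge1}\bar F_{l+j}F_{m+j}$, where $F_m$ and $\bar F_m$ are the Fourier coefficients of $|1-ke^{i\theta}|^{-1}$ and $|1-ke^{i\theta}|$ \cite[\S6.3]{WF}. Collapsing the contour onto the cut $[0,k]$ gives, for $m\geq1$,
\[
F_m=\frac{k^m}\pi\int_0^1\frac{x^{m-1/2}\,dx}{\sqrt{(1-x)(1-tx)}},\qquad
\bar F_m=-\frac{k^m}\pi\int_0^1x^{m-3/2}\sqrt{(1-x)(1-tx)}\,dx .
\]
When $M=N$ the diagonal entries of $H_j^-$ vanish by parity. The substitution $x=\sn^2U$ shows that the other two are $\bar F_{N+j+1}$ and $F_{N+j+1}$, which proves the last assertion.
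\end{proof}

The left side of \eqref{WF} was defined in \cite{WF} through the integrals of \cite{LM}, whereas ours is defined through \eqref{ff}. The next result connects the two. We write $n=p+p'$ with $p'=p+\delta$, and $\Delta$ for the Vandermonde product.

\begin{proposition}\label{Fold}
Suppose $W(u)=w(\sn^2U)$ for $0<U<\eK$. If $W$ is even, then
\begin{equation}\label{fold}
k^{-\delta/2}\Phi_n[W]=\frac{t^{pp'}}{p!\,p'!\,\pi^n}\int_{[0,1]^n}
\prod_{i=1}^{p}w(x_i)v(x_i)\,dx_i\prod_{j=1}^{p'}\frac{w(y_j)}{v(y_j)}\,dy_j\;
\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(1-tx_iy_j)^2},
\end{equation}
where $v(x)=x^{\delta-1/2}\sqrt{(1-x)(1-tx)}$. If $W$ is odd and $n=2p$, then \eqref{fold} holds with $v=1$ and an extra factor $(-1)^p$.
\end{proposition}
\begin{proof}
Put $o_i=\sn U_i$, $e_i=\cn U_i\dn U_i$ and $x_i=o_i^2$, and first let $n=2p$. By \eqref{Frob} with $\xi=0$, the product $\prod s(u_i-u_j)^2$ is $k^p$ times the square of the Pfaffian of
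\[
\sn(U_i-U_j)=\frac{o_ie_j-e_io_j}{1-tx_ix_j}.
\]
With the denominators held fixed, this Pfaffian is linear in each vector $(o_i,e_i)$. It therefore equals $\sum_IT_I$, where $I$ runs over the subsets of size $p$, $J$ is the complement of $I$, and
\[
T_I=\pm\prod_{i\in I}o_i\prod_{j\in J}e_j\,\det\Big[\frac1{1-tx_ix_j}\Big]_{I\times J}
=\pm\prod_{I}o_i\prod_{J}e_j\;\frac{t^{p(p-1)/2}\Delta(x_I)\Delta(x_J)}{\prod_{I\times J}(1-tx_ix_j)} .
\]
The term $T_I$ is odd in $U_i$ for $i\in I$ and even in the other variables. So only the products $T_I^2$ survive integration against an even $W$, and only the products $T_IT_J$ against an odd one. Exchanging $o$ with $e$ multiplies the Pfaffian by $(-1)^p$, so the signs in $T_I$ and $T_J$ differ by this factor. There are $\binom np$ equal contributions. On even functions $\int_{-\eK}^{\eK}dU=\int_0^1[x(1-x)(1-tx)]^{-1/2}dx$, and renaming the variables in $I$ as $y$ gives both assertions.

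For $n=2p+1$ adjoin the point $u_0=0$. This multiplies $\prod s(u_i-u_j)^2$ by $k^n\prod_{j\ge1}x_j$, and the expansion above applies to the $2p+2$ points. As $o_0=0$, only terms with $0\in J$ remain. In these $e_0=1$ and $\Delta(x_J)^2=\Delta(x_{J\setminus0})^2\prod_{J\setminus0}x_j^2$. The same parity argument gives \eqref{fold} with $\delta=1$.
\end{proof}

\begin{corollary}
For every $n$ and $N$, the integral \eqref{ff} with $M=N$ equals the diagonal form factor of Lyberg and McCoy.
\end{corollary}
\begin{proof}
Their integral, as given in \cite[\S1]{WF} for both parities of $n$, is the right side of \eqref{fold} with $w(x)=(kx)^N$.
\end{proof}

Thus Proposition \ref{Hankel} contains the main result of \cite{WF} as its low temperature diagonal case.

\section{Summation to a Finite Determinant}\label{FIN}

In what follows $l$ runs over all odd integers, positive and negative. For $|y|<\epsilon$ define
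\begin{equation}\label{Ddef}
\mu_j(y)=\sum_{l}\frac{l^{\,j}e^{-ly}}{\lambda+\cosh l\epsilon},\qquad
D_{M,N}(\lambda)=\det\begin{bmatrix}\big(\mu_{i+j}(0)\big)_{0\le i<M,\ 0\le j<N}\\[3pt]
\big(\mu_{i+j}(\eta)\big)_{0\le i<L,\ 0\le j<N}\end{bmatrix}.
\end{equation}
Let $\chi=k\cd(LB)$ for even $N$ and $\chi=1/\cd(LB)$ for odd $N$. Since $B$ is imaginary, $\chi$ is a positive number.

\begin{proposition}\label{Main}
Let $0<k<1$, $\nu>0$ and $0\le M\le N$. Then $D_{M,N}(0)\ne0$ and, for all $\lambda\in\mathbb C$,
\begin{equation}\label{main}
C_-(M,N;\lambda)+\chi\,C_+(M,N;\lambda)
=(1-t)^{1/4}\prod_l\Big(1+\frac{\lambda}{\cosh l\epsilon}\Big)\,\frac{D_{M,N}(\lambda)}{D_{M,N}(0)} .
\end{equation}
The singularities of the right side are removable. Its even and odd parts in $\lambda$ are $C_-$ and $\chi C_+$.
\end{proposition}

The proof takes two steps. The first also evaluates the product and the moments in theta functions.

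\subsection{Spectrum and resolvent}
Put $\lambda=\sin x$ and
\[
\Theta(\xi,x)=\vt_4(\xi)\vt_4(x)+\vt_1(\xi)\vt_1(x),\qquad
R_\lambda(u)=\sum_l\frac{e^{ilu}}{\lambda+\sin(\xi+l\omega)},\quad|\operatorname{Im}u|<\epsilon .
\]

\begin{proposition}\label{Resolvent}
As meromorphic functions of $\xi$ and $x$,
\begin{gather}
R_\lambda(u)=\frac{\vt_1'(0)\vt_4(0)}{2\cos x}\,
\frac{\Theta(\xi+u,x+u)-\Theta(\xi+u,x-u)}{\Theta(\xi,x)\,\vt_1(u)\vt_4(u)},\label{R}\\
\det(\I+\lambda\mathbb G_\xi)=\prod_l\Big(1+\frac\lambda{\sin(\xi+l\omega)}\Big)=\frac{\Theta(\xi,x)}{\vt_4(\xi)\vt_4(0)} .\label{prod}
\end{gather}
Moreover $R_0=G_\xi$.
\end{proposition}
\begin{proof}
Write the right side of \eqref{R} as $(P_+-P_-)/(2\cos x)$, with $P_\pm$ the term containing $\Theta(\xi+u,x\pm u)$. The functions $P_\pm$ have antiperiod $\pi$, poles only on $\pi\mathbb Z+\omega\mathbb Z$, and a simple pole of residue $1$ at $0$. By \eqref{shift},
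\[
P_\pm(u+\omega)=e^{-i\zeta_\pm}P_\pm(u),\qquad \zeta_+=\xi+x,\quad\zeta_-=\xi-x+\pi .
\]
Integrate $P_\pm(u)e^{-ilu}/\pi$ round the rectangle with vertices $\pm\pi/2\pm\omega/2$. The vertical sides cancel, so the integral along the lower side is
\[
\frac{2i}{1-e^{-i(\zeta_\pm+l\omega)}}=i+\cot\tfrac12(\zeta_\pm+l\omega).
\]
The difference $P_+-P_-$ is holomorphic for $|\operatorname{Im}u|<\epsilon$. With $y=\xi+l\omega$, its Fourier coefficients are therefore
\[
\cot\tfrac12(y+x)+\tan\tfrac12(y-x)=\frac{2\cos x}{\sin y+\sin x}.
\]
This proves \eqref{R}, and $x=0$ gives $R_0=G_\xi$.

The $e^{ilu}$ thus form an orthonormal basis of eigenfunctions of $\mathbb G_\xi$, with eigenvalues $g_l=1/\sin(\xi+l\omega)$. This gives the first equality in \eqref{prod}. By \eqref{cont} the product equals $\tau_-[1]+s(\xi)\tau_+[1]$. At $\xi=0$ it is Jacobi's product for $\vt_4(x)/\vt_4(0)$, which identifies $\tau_-[1]$. At $\xi=-x-\omega$ it vanishes, while $s(\xi)=-1/s(x)$. Hence $\tau_+[1]=\vt_1(x)/\vt_4(0)$, and \eqref{prod} follows.
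\end{proof}

\subsection{The correlations as Fredholm minors}
It is easier to treat first a weight with $2m$ distinct factors.

\begin{proposition}\label{Minor}
Let $a_i,c_j$ $(1\le i,j\le m)$ and all differences $a_i-c_j$ lie in the strip $|\operatorname{Im}u|<\epsilon$. Suppose that $\Gamma=[G_\xi(a_i-c_j)]$ is invertible. With $W(u)=\prod_is(u-a_i)s(u-c_i)$ and $S=\sum_i(a_i-c_i)$,
\begin{equation}\label{minor}
\tau_-[W]+s(\xi+S)^{(-1)^m}\tau_+[W]=\det(\I+\lambda\mathbb G_\xi)\,\frac{\det[R_\lambda(a_i-c_j)]}{\det[R_0(a_i-c_j)]} .
\end{equation}
\end{proposition}
\begin{proof}
Write $G=G_\xi$ and consider the kernel
\[
\hat G(u,v)=G(u-v)-\sum_{i,j}G(u-c_j)\,(\Gamma^{-1})_{ji}\,G(a_i-v).
\]
By Schur's formula, $\det\Gamma\cdot\det[\hat G(u_i,u_j)]_{i,j=1}^n$ is the determinant \eqref{Frob} of size $m+n$ with row variables $(a,u)$ and column variables $(c,u)$. Dividing by \eqref{Frob} for $\Gamma$ itself, we get
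\[
\det[\hat G(u_i,u_j)]_{i,j=1}^n=(\sqrt k\,\tK)^n\,\frac{\vt_{[m+n]}(\xi+S)}{\vt_{[m]}(\xi+S)}\prod_jW(u_j)\prod_{i<j}s(u_i-u_j)^2 .
\]
The ratio of theta functions is $1$ for even $n$ and $s(\xi+S)^{(-1)^m}$ for odd $n$. So the left side of \eqref{minor} is $\det(\I+\lambda\hat{\mathbb G})$.

On the other hand $\hat{\mathbb G}=\mathbb G_\xi-\mathbb Q\Gamma^{-1}\mathbb P$, where $(\mathbb Pf)_i=\int G(a_i-v)f(v)\,dv/\pi$ and $\mathbb Q$ sends the $j$th unit vector to $G(\cdot-c_j)$. Therefore
\[
\det(\I+\lambda\hat{\mathbb G})=\det(\I+\lambda\mathbb G_\xi)\,
\frac{\det\big(\Gamma-\lambda\mathbb P(\I+\lambda\mathbb G_\xi)^{-1}\mathbb Q\big)}{\det\Gamma}.
\]
Computed in the Fourier basis, the $(i,j)$ entry of the matrix in the numerator is
\[
\sum_le^{il(a_i-c_j)}\Big(g_l-\frac{\lambda g_l^2}{1+\lambda g_l}\Big)=R_\lambda(a_i-c_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Main}]
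Take $\xi=\pi/2$ and $m=N$. Let $a_1,\dots,a_M$ and all the $c_j$ tend to $0$, and let the other $L$ points $a_i$ tend to $b$. Then $W\to W_{M,N}$ uniformly on the real line and $s(\xi+S)\to\sqrt k\cd(LB)$. By \eqref{cont} and Proposition \ref{Unif}, the left side of \eqref{minor} tends to $(1-t)^{-1/4}(C_-+\chi C_+)$.

Divide both finite determinants in \eqref{minor} by the Vandermonde products of the three clusters of points. They converge to determinants of derivatives of $R_\lambda$ and $R_0$ at $0$ and $b$. Here $\sin(\xi+l\omega)=\cosh l\epsilon$, so $R^{(j)}_\lambda(iy)=i^j\mu_j(y)$. The two limits are thus the same nonzero constant times $D_{M,N}(\lambda)$ and $D_{M,N}(0)$. The second limit is nonzero by \eqref{Frob}, because $\vt_1(b)\ne0$ and $\vt_2,\vt_3$ have no imaginary zeros. Now \eqref{prod} gives \eqref{main}.
\end{proof}

\begin{remark}
For $M=N$, \eqref{Ddef} is the Hankel determinant of the weight $(\lambda+\cosh l\epsilon)^{-1}$ on the odd integers, and this weight is positive for $\lambda>-1$. This is a determinant representation of $C_\pm(N,N;\lambda)$, as requested in \cite{MG}. The row correlation $M=0$ corresponds to the same weight multiplied by $e^{-l\eta}$.
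\end{remark}

\section{Painlev\'e VI off the Diagonal}\label{PVI}

Let $\iota=1$ if $M+N$ is even and $\iota=0$ if it is odd. With a prime denoting $d/dt$, consider
\begin{multline}\label{sigma}
\big(t(t-1)\sigma''\big)^2+4\sigma'(t\sigma'-\sigma)\big((t-1)\sigma'-\sigma\big)\\
=M^2(t\sigma'-\sigma)^2+N^2\sigma'^{\,2}-(M^2+N^2-\iota)\,\sigma'(t\sigma'-\sigma).
\end{multline}

\begin{proposition}\label{Painleve}
Let $\nu=-k$, $0\le M\le N$ and $\lambda\in\mathbb C$. Wherever $C_-\ne0$, equation \eqref{sigma} is satisfied by
\[
\sigma_-=t(t-1)(\log C_-)'-\tfrac14t .
\]
If $M+N$ is even, then wherever $C_+\neq0$ the function
\[
\sigma_+=t(t-1)(\log C_+)'-\tfrac14+\tfrac14(N^2-M^2)(t-1)
\]
satisfies \eqref{sigma} with $M$ and $N$ exchanged.
\end{proposition}

These are the low temperature equation of \cite{BMM} and their high temperature equation for even $M+N$. We do not treat their remaining equation, which concerns a rescaled limit of $C_+$ for odd $M+N$. When $M=N$ nothing depends on $\nu$, and \eqref{sigma} is the equation of Jimbo and Miwa \cite{JM80}. Its validity for general $\lambda$ is widely used, and is posed as a problem in \cite[\S3]{WF}.

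After Proposition \ref{Fold}, the proof follows the standard route from integrable kernels to the Schlesinger equations \cite{IIKS,JM81,BD}.

\begin{proof}
\emph{Step 1: reduction to two intervals.}
At $b=\pi/2$ the weight $W_{M,N}$ has the parity of $M+N$, and
\[
w(x)=(-1)^Lk^Nx^{(N+M)/2}(1-x)^{L/2}(1-tx)^{-L/2}.
\]
Take $\delta=0$ for $C_-$ and $\delta=1$ for $C_+$, and set
\begin{equation}\label{exps}
\alpha_0=\tfrac12(N+M-\iota)+\delta,\qquad\alpha_t=\tfrac12(\iota+L),\qquad\alpha_1=\tfrac12(\iota-L),\qquad\alpha=\alpha_0+\alpha_t+\alpha_1 .
\end{equation}
For real $z$ let $\psi(z)=|z|^{\alpha_0}|z-t|^{\alpha_t}|z-1|^{\alpha_1}$. Let $\rho$ equal $\psi$ on $(0,t)$, $1/\psi$ on $(1,\infty)$ and zero elsewhere. Replacing $x_i$ by $x_i/t$ and $y_j$ by $1/y_j$ in \eqref{fold} gives
\begin{equation}\label{CD}
C_-=(1-t)^{1/4}\mathcal D_0,\qquad C_+=(1-t)^{1/4}t^{N/2}\mathcal D_1,
\end{equation}
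where, with $c=i^{1-\iota}\lambda/\pi$,
\[
\mathcal D_d=\sum_{p\ge0}\frac{c^{2p+d}}{p!\,(p+d)!}\int_{(0,t)^p}\int_{(1,\infty)^{p+d}}
\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(y_j-x_i)^2}\prod_j\rho(y_j)dy_j\prod_i\rho(x_i)dx_i .
\]
Keep $\iota$ and $\delta$ fixed, and let $M,N$ vary continuously. In the form \eqref{fold} each coefficient is analytic for $\operatorname{Re}(N\pm M)>-1$ and $t$ near $(0,1)$. By Hadamard's inequality the series converges locally uniformly. Once denominators are cleared, the claimed equations can be checked coefficient by coefficient in $c$. By analytic continuation it is enough to prove them for small $c\ne0$, for $t$ in a compact subinterval of $(0,1)$, and for real $N\pm M>20$. In that range $\rho$ is of class $C^8$ in $(z,t)$, and also in $(1/z,t)$ at infinity.

\emph{Step 2: a Fuchsian system.}
Let $\mathbf e_1,\mathbf e_2$ be the unit vectors. For small $c$, iteration gives a matrix $Y=(Y_1,Y_2)$ whose columns satisfy
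\begin{equation}\label{RH}
Y_1(z)=\mathbf e_1+c\int_1^\infty\frac{\rho(y)Y_2(y)}{y-z}dy,\qquad
Y_2(z)=\mathbf e_2+c\int_0^t\frac{\rho(x)Y_1(x)}{x-z}dx .
\end{equation}
The densities are smooth, so $Y$, $\partial_zY$ and $\partial_tY$ are continuous up to the cuts, endpoints included. At infinity $Y=\I+Y^{(1)}z^{-1}+Y^{(2)}z^{-2}+O(z^{-3})$, and this expansion may be differentiated. The boundary values are related by $Y_+=Y_-J$, where $J=\I+2\pi ic\rho E_{12}$ on $(0,t)$ and $J=\I+2\pi ic\rho E_{21}$ on $(1,\infty)$, the $E_{ij}$ being matrix units. Hence $\det Y=1$.

Put $\sigma_3={\rm diag}(1,-1)$ and $\ell(z)=\alpha_0/z+\alpha_t/(z-t)+\alpha_1/(z-1)$. The logarithmic derivatives of $\Psi=Y\psi^{\sigma_3/2}$, continued from the negative axis, are
\[
\mathcal A=\partial_zY\,Y^{-1}+\tfrac12\ell\,Y\sigma_3Y^{-1},\qquad
\mathcal B=\partial_tY\,Y^{-1}-\frac{\alpha_t}{2(z-t)}Y\sigma_3Y^{-1}.
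\]
They have no jumps, because $\psi^{-\sigma_3/2}J\psi^{\sigma_3/2}$ is constant on each cut. Liouville's theorem gives
\[
\mathcal A=\sum_{j\in\{0,t,1\}}\frac{A_j}{z-j},\qquad \mathcal B=-\frac{A_t}{z-t},\qquad
A_j=\frac{\alpha_j}2Y(j)\sigma_3Y(j)^{-1},\qquad\sum_jA_j=\frac\alpha2\sigma_3 .
\]
Compatibility then yields $A_0'=[A_t,A_0]/t$ and $A_1'=[A_t,A_1]/(t-1)$.

\emph{Step 3: the $\sigma$-form.}
Let $X_{ij}=\tr A_iA_j-\frac12\alpha_i\alpha_j$. Then $X_{jj}=0$ and $X_{0t}+X_{t1}+X_{01}=0$. Define
\begin{equation}\label{sigdef}
\sigma=(t-1)X_{0t}+tX_{t1}=t(t-1)\Res_{z=t}\big(\tfrac12\tr\mathcal A^2-\tfrac14\ell^2\big).
\end{equation}
With $T=\tr A_0[A_t,A_1]$, Step 2 gives $X_{0t}'=-T/(t-1)$ and $X_{t1}'=T/t$. Consequently
\[
X_{0t}=t\sigma'-\sigma,\qquad X_{t1}=\sigma-(t-1)\sigma',\qquad X_{01}=-\sigma',\qquad T=-t(t-1)\sigma''.
\]
Any three traceless $2\times2$ matrices satisfy $T^2=-2\det[\tr A_iA_j]$. On expansion this is \eqref{sigma} with
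\begin{equation}\label{pars}
(M^2,N^2,\iota)\quad\text{replaced by}\quad\big((\alpha_0+\alpha_1)^2,(\alpha_0+\alpha_t)^2,(\alpha_t+\alpha_1)^2\big).
\end{equation}

\emph{Step 4: identification of $\sigma$.}
Let $(f,g)=(\mathbf e_1,\mathbf e_2)$ on $(0,t)$ and $(f,g)=(\mathbf e_2,\mathbf e_1)$ on $(1,\infty)$. Let $\mathbb L$ have kernel $f(z)^Tg(z')/(z'-z)$ with respect to $\rho\,dz'$. By the Cauchy and Andr\'eief identities, $\mathcal D_0=\det(\I-c\mathbb L)$. Equation \eqref{RH} says that $Yf=(\I-c\mathbb L)^{-1}f$. In this situation the theorem of Its, Izergin, Korepin and Slavnov \cite{IIKS} states that $\mathbb L(\I-c\mathbb L)^{-1}$ has kernel
\[
\frac{g(z')^TY(z')^{-1}Y(z)f(z)}{z'-z}.
\]
Its diagonal is $-g^T\Omega f$, where $\Omega=Y^{-1}\partial_zY$. Since $t$ enters only through $\rho$,
\[
(\log\mathcal D_0)'=c\int g^T\Omega f\,\partial_t\rho\,dz
=-c\alpha_t\int_0^t\frac{\rho\,\Omega_{21}}{x-t}dx+c\alpha_t\int_1^\infty\frac{\rho\,\Omega_{12}}{y-t}dy .
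\]
The function $h=\tr\sigma_3\Omega$ vanishes at infinity. Its jumps on the two cuts are $-4\pi ic\rho\,\Omega_{21}$ and $4\pi ic\rho\,\Omega_{12}$, and it is the Cauchy transform of these jumps. So $(\log\mathcal D_0)'=\frac12\alpha_th(t)$. Also
\[
\tfrac12\tr\mathcal A^2-\tfrac14\ell^2=\tfrac12\tr\Omega^2+\tfrac12\ell h
\]
has residue $\frac12\alpha_th(t)$ at $t$. Hence $\sigma=t(t-1)(\log\mathcal D_0)'$. For $\delta=0$ the two triples in \eqref{pars} coincide, which proves the assertion about $\sigma_-$.

\emph{Step 5: high temperature.}
Now $\delta=\iota=1$. Put $r=Y^{(1)}_{21}=-c\int_1^\infty\rho Y_{22}\,dy$, which is nonzero for small $c$. On $(1,\infty)$ we have $Y_{22}=(\I+c^2\mathbb T)^{-1}1$, where $\mathbb T$ has kernel $\int_0^t\rho(x)(y-x)^{-1}(y'-x)^{-1}dx$ with respect to $\rho\,dy'$. Moreover $\det(\I+c^2\mathbb T)=\mathcal D_0$. Therefore
\[
-r\mathcal D_0=c\,\frac{\partial}{\partial\varepsilon}\det(\I+c^2\mathbb T+\varepsilon\,1\otimes1)=\mathcal D_1 .
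\]
The last equality is Andr\'eief's identity: the $(p+1)\times p$ Cauchy matrix bordered by a column of ones has determinant $\pm\Delta(x)\Delta(y)/\prod(y_j-x_i)$.

Apply the Schlesinger transformation $\hat\Psi=Q\Psi$, where
\[
Q=\begin{pmatrix}0&1/r\\-r&z+Y^{(1)}_{11}-Y^{(2)}_{21}/r\end{pmatrix}.
\]
Here $\det Q=1$ and $QYz^{\sigma_3}=\I+O(1/z)$. So $\hat\Psi$ satisfies a system of the form found in Step 2, with residues conjugate to the $A_j$ and summing to $\frac12(\alpha-2)\sigma_3$. As $-\alpha_0+\alpha_t+\alpha_1=2-\alpha$, Step 3 applies to it with $\alpha_0$ replaced by $-\alpha_0$. The right side of \eqref{pars} becomes $(N^2,M^2,1)$.

It remains to compute the new function $\hat\sigma$. From $Q^{-1}\partial_zQ=-E_{12}/r$ we get $\frac12\tr\hat{\mathcal A}^2=\frac12\tr\mathcal A^2-\mathcal A_{21}/r$. The coefficient of $1/z$ in $\mathcal B$ gives $r'=-(A_t)_{21}$. Thus by \eqref{sigdef}
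\[
\hat\sigma=t(t-1)\big(\log(r\mathcal D_0)\big)'+(t-1)\alpha_0\alpha_t .
\]
Since $4\alpha_0\alpha_t=(N+1)^2-M^2$, equation \eqref{CD} shows that $\hat\sigma=\sigma_+$.
\end{proof}

\begin{remark}
Let $N\ge1$ and $\lambda\neq0$. By \eqref{fold}, $\sigma_-=\sum_{j\ge0}a_jt^{N+1+j}$ with $a_0\ne0$. For $j\geq1$ the coefficient of $t^{2N+j}$ in \eqref{sigma} contains $a_j$ with the factor $2a_0N(N+1)(N+1+j)j$, and otherwise only earlier coefficients. The leading term therefore determines $\sigma_-$ among solutions analytic at $t=0$. For $M=N$ this is the characterisation proposed in \cite[\S3]{WF}.
\end{remark}

\section{Consequences of the Finite Determinant}\label{EV}

\subsection{Reduction of the form factors}
We return to $\nu>0$. Let
\[
\tP=\frac2\pi\int_0^{\pi/2}\frac{d\theta}{(1+k\nu\sin^2\theta)\sqrt{1-t\sin^2\theta}},\qquad
\mathcal F=\mathbb Q(k,\sn B,\cn B,\dn B).
\]
Since $\sn^2B=-\nu/k$, the field $\mathcal F$ consists of algebraic functions of $k$ and $\nu$. We write $[x^n]$ for the coefficient of $x^n$.

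\begin{corollary}\label{Poly}
For all $n$ and all $0\le M\le N$, the combination
\begin{equation}\label{doll}
f^{(n)}_{M,N}+\sum_{j<n}f^{(j)}_{M,N}\;[x^n]\big(\sin^jx\,\cos^Nx\big)
\end{equation}
is a homogeneous polynomial of degree $n$ in $\tK,\tE,\tP$ over $\mathcal F$. Hence $f^{(n)}_{M,N}$ is a polynomial of degree at most $n$ in these integrals. If $M=N$, then $\tP$ is absent and the coefficients lie in $\mathbb Q(k)$.
\end{corollary}
\begin{proof}
Call a power series in $x$ \emph{graded} if, for each $j$, its $j$th coefficient is a homogeneous polynomial of degree $j$ in $\tK,\tE,\tP$ over $\mathcal F$. Graded series form a ring. Take $\xi=\pi/2$ and put $z=\tK x$. By \eqref{prod} the product in \eqref{main} is
\[
(1+k\sn z)\frac{\vt_4(x)}{\vt_4(0)}=(1+k\sn z)\exp\Big(\tfrac12\tK(\tK-\tE)x^2-t\int_0^z(z-V)\sn^2V\,dV\Big),
\]
which is graded.

Jacobi's zeta function $Z(U)=\partial_U\log\vt_4(u)$ satisfies $Z(U+V)=Z(U)+Z(V)-t\sn U\sn V\sn(U+V)$. Using this we can write \eqref{R} as
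\[
\frac{2\cos x}{\tK}R_\lambda(u)=\sum_\pm\pm\frac{\dn U+k\cn U\sn(z\pm U)}{\sn U\,(1+k\sn z)}
\exp\Big(\pm zZ(U)-t\sn U\int_0^{\pm z}\sn V\sn(U+V)\,dV\Big).
\]
The coefficient of $x^j$ on the right is homogeneous of degree $j$ in $\tK$ and $\tK Z(U)$, over the ring $\mathbb Q[k,(\sn U)^{\pm1},\cn U,\dn U]$. We also have the classical formulae
\[
\partial_U\big(\tK Z(U)\big)=\tK\dn^2U-\tE,\qquad Z(0)=0,\qquad \tK Z(B)=\frac{\cn B\dn B}{\sn B}(\tP-\tK).
\]
It follows that every derivative $\tK^{-1}\cos x\,\partial_U^{\,i}R_\lambda$ is graded at $U=B$. By Laurent expansion in $U$ it is also graded at $U=0$, where only $\tK$, $\tE$ and $\mathbb Q(k)$ occur.

The determinant formed from these derivatives is $\cos^Nx\,D_{M,N}(\lambda)$ times a nonzero factor independent of $x$. Its constant term is a nonzero element of $\mathcal F$, so $\cos^Nx\,D_{M,N}(\lambda)/D_{M,N}(0)$ is graded. As $\chi\in\mathcal F$, the even and odd parts of \eqref{main} show that $\cos^Nx\sum_jf^{(j)}_{M,N}\sin^jx$ is graded. Its $n$th coefficient is \eqref{doll}. When $M=N$ only $U=0$ is used.
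\end{proof}

\begin{remark}
On the diagonal, \eqref{doll} is the nested factorisation found in \cite{Hol}, proved for $n\le3$ in \cite{AMM}, and conjectured for all $n$ in \cite[\S3]{Mc11}. We obtain it in the basis $\tK,\tE$, and make no claim about the degrees or the palindromic symmetry of the coefficients in the hypergeometric basis used there. The constant multiplying $f^{(j)}$ in the expression for $f^{(n)}$ is $-[x^n](\sin^jx\cos^Nx)$. This gives $N/2$ for $(n,j)=(2,0)$. For $N=0$ and $(n,j)=(3,1),(4,2),(5,1),(6,2)$ it gives $\frac16,\frac13,-\frac1{120},-\frac2{45}$. All of these agree with the values listed in \cite{Mc11}.
\end{remark}

\subsection{The critical limit}
Let $\theta=\frac2\pi\arctan\sqrt\nu$. For $\lambda>-1$ let $D^c_{M,N}(\lambda)$ be the determinant \eqref{Ddef} with $\mu_j(0)$ and $\mu_j(\eta)$ replaced by
\[
\int_{-\infty}^\infty\frac{y^j\,dy}{\lambda+\cosh y}\qquad\text{and}\qquad\int_{-\infty}^\infty\frac{y^je^{-\theta y}\,dy}{\lambda+\cosh y}.
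\]

\begin{corollary}
Fix $M$, $N$, $\nu$ and $\lambda=\cos(\pi\kappa/2)$ with $0<\kappa<1$. As $t\to1^-$,
\[
C_\pm(M,N;\lambda)\sim\Big(\frac{1-t}{16}\Big)^{\kappa^2/4}\,\frac{D^c_{M,N}(\lambda)}{D^c_{M,N}(0)},
\]
and the ratio of determinants is positive.
\end{corollary}
\begin{proof}
A nontrivial real combination of the functions $y^i$ $(i<M)$ and $y^ie^{-\theta y}$ $(i<L)$ has fewer than $N$ real zeros. By Andr\'eief's identity, $D^c_{M,N}$ is therefore nonzero and of fixed sign on $(-1,\infty)$.

As $t\to1$ we have $\epsilon\to0$. Jacobi's imaginary transformation gives $\eta/\epsilon\to\theta$ and $\chi\to1$. The quantities $2\epsilon^{j+1}\mu_j$ are Riemann sums with exponentially small tails, so
\[
D_{M,N}(\pm\lambda)/D_{M,N}(0)\to D^c_{M,N}(\pm\lambda)/D^c_{M,N}(0).
\]
By \eqref{prod}, the remaining factor in \eqref{main} at $\pm\lambda$ is $(\vt_4(x)\pm\sqrt k\,\vt_1(x))/\vt_3(0)$, with $x=\pi(1-\kappa)/2$. By Poisson summation, $\vt_4(x)/\vt_3(0)$ and $\vt_1(x)/\vt_3(0)$ are both asymptotic to $e^{-\pi^2\kappa^2/(8\epsilon)}$. Moreover $e^{-\pi^2/(2\epsilon)}\sim(1-t)/16$. Adding and subtracting the two instances of \eqref{main} completes the proof.
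\end{proof}

For $C_-(N,N;\lambda)$, McCoy \cite{Mc19} obtained this amplitude in product form, together with the next terms, from the Toda equation of \cite{MG}. At $M=N=1$ our ratio of determinants is $\kappa/\sin(\pi\kappa/2)$, in agreement with his result.

\subsection{Explicit examples}
Again let $\lambda=\sin x$. For $N=0$, \eqref{prod} gives $C_-=\vt_4(x)/\vt_3(0)$ and $C_+=\vt_1(x)/\vt_2(0)$, as in \cite{Hol,MG}. For nearest neighbours take $m=1$, $a_1=b$, $c_1=0$ in \eqref{minor}, and insert \eqref{R} and \eqref{prod}. Separating the parities in $x$ gives
\begin{equation}\label{nn}
\begin{aligned}
C_-(0,1;\lambda)&=\frac{\vt_4(0)}{\vt_3(0)}\,\frac{\vt_1(x+b)-\vt_1(x-b)}{2\cos x\;\vt_1(b)},\\
C_+(0,1;\lambda)&=\frac{\vt_4(0)}{\vt_2(0)}\,\frac{\vt_4(x+b)-\vt_4(x-b)}{2\cos x\;\vt_1(b)} .
\end{aligned}
\end{equation}
The isotropic lattice, for which closed forms were conjectured in \cite[\S6]{MG}, is the case $b=\omega/2$. Letting $b\to0$ turns $W_{0,1}$ into $W_{1,1}$ and gives
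\[
C_-(1,1;\lambda)=\frac{\vt_1'(x)}{\vt_2(0)\vt_3(0)^2\cos x},\qquad
C_+(1,1;\lambda)=\frac{\vt_4'(x)}{\vt_3(0)\vt_2(0)^2\cos x}.
\]
These are the expressions whose normalisation was fixed in \cite{MG} by matching series. Finally, letting $x\to\pi/2$ in \eqref{nn} gives
\[
C_-(0,1;1)=\sqrt{1+k\nu}\,\Big[\Big(1+\frac k\nu\Big)\tP-\frac k\nu\tK\Big],\qquad
C_+(0,1;1)=\frac{\sqrt{1+\nu/k}}{\nu}\,\big[(1+k\nu)\tP-\tK\big].
\]
These are the nearest neighbour correlations of Onsager and Kaufman, in the form quoted in \cite{BMM}.

\end{document}
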